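\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Spanning Eulerian subgraphs of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eulerian subgraph; odd cut; locally finite graph; tree packing; Hamilton circle.}
\subjclass[2020]{05C63, 05C45, 05C40}

\begin{document}

\begin{abstract}
Jaeger proved that every finite $4$-edge-connected graph has a spanning Eulerian subgraph. We decide both natural extensions of this theorem to locally finite graphs. Edge-connectivity $4$ still forces a connected spanning subgraph without vertices of odd degree, but no connectivity forces a connected spanning subgraph without odd cuts.
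\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which graphs have a spanning Eulerian subgraph? The best known sufficient condition rests on the tree packing theorem of Tutte and Nash-Williams. A finite $4$-edge-connected graph has two edge-disjoint spanning trees, and suitable edges of the second tree make all degrees of the first one even. This gives the following theorem of Jaeger~\cite{Jaeger} (1979); see also Catlin~\cite{Catlin}.

\begin{thm}[Jaeger]\label{thm:jaeger}
Every finite $4$-edge-connected graph has a connected spanning subgraph in which all degrees are even.
\end{thm}

For locally finite graphs there are two ways to read the conclusion. Call a graph \emph{even} if all its degrees are even, and \emph{Eulerian} if it is connected and has no finite cut of odd size. The two notions agree for finite connected graphs, but the double ray is even and not Eulerian. It is the second notion that characterises the connected graphs which decompose into cycles (Nash-Williams~\cite{NW}) and those which have a topological Euler tour (Diestel and K\"uhn~\cite{DK}).

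Work on infinite versions of Theorem~\ref{thm:jaeger} has centred on its main application, the fact that line graphs of finite $4$-edge-connected graphs are Hamiltonian. Georgakopoulos proposed the following extension; see \cite{Diestel,Lehner}.

\begin{conj}[Georgakopoulos]\label{conj:geo}
The line graph of every locally finite $4$-edge-connected graph has a Hamilton circle.
\end{conj}

The finite proof breaks down at its first step: Aharoni and Thomassen~\cite{AT} (1989) constructed locally finite graphs of arbitrarily high connectivity without two edge-disjoint spanning trees. Brewster and Funk~\cite{BF} (2012) proved Conjecture~\ref{conj:geo} for $6$-edge-connected graphs with finitely many ends, all of them thin. Lehner~\cite{Lehner} (2014) went further, by way of a tree packing theorem for graphs with countably many ends.

\begin{thm}[Lehner]\label{thm:lehner}
Every locally finite $6$-edge-connected graph with at most countably many ends has a spanning Eulerian subgraph, and its line graph has a Hamilton circle.
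\end{thm}

Here we settle whether Theorem~\ref{thm:jaeger} extends to locally finite graphs with no restriction on their ends. The two readings have opposite answers. For even subgraphs, the theorem remains true with its original constant.

\begin{thm}\label{thm:even}
Every locally finite $4$-edge-connected graph has a connected even spanning subgraph. If the graph is infinite, then the parities of the degrees of this subgraph can be prescribed arbitrarily.
\end{thm}

For Eulerian subgraphs, no constant suffices. This remains so if we only ask for a \emph{dominating} subgraph, one that contains an end vertex of every edge.

\begin{thm}\label{thm:counter}
For every $k\ge 2$ there is a $k$-connected simple graph $G$ of maximum degree at most $2k+2$ such that every connected dominating subgraph of $G$ meets some finite cut of $G$ in an odd number of edges.
\end{thm}

\begin{cor}\label{cor:counter}
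For every $k$ there is a $k$-connected locally finite graph with no spanning Eulerian subgraph.
\end{cor}

So the assumption on the ends cannot be removed from the first half of Theorem~\ref{thm:lehner}, however much the connectivity is raised, and Conjecture~\ref{conj:geo} cannot be proved by finding a dominating Eulerian subgraph. We do not decide the conjecture itself.

The constant in Theorem~\ref{thm:even} is best possible for infinite graphs too. Replace one vertex of the hexagonal grid by the Petersen graph minus a vertex, so as to obtain a $3$-edge-connected cubic graph. A connected even spanning subgraph would use exactly two of the three edges leaving the inserted piece, and would thus yield a Hamilton cycle of the Petersen graph.

We derive Theorem~\ref{thm:even} from a substitute for the tree packing theorem.

\begin{thm}\label{thm:forests}
Let $k\ge1$. Every infinite locally finite $2k$-edge-connected graph has $k$ edge-disjoint spanning forests without finite components, one of which is a tree.
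\end{thm}

By the examples in \cite{AT}, we cannot require two of the forests to be trees. The proof of Theorem~\ref{thm:forests} combines the recent orientation theorem of Assem, Mahmoud and Miraftab~\cite{AMM} with the method by which Lov\'asz~\cite{Lovasz} proved Edmonds' branching theorem. The construction for Theorem~\ref{thm:counter} follows the recursive scheme of Aharoni and Thomassen. In their graphs, certain unavoidable paths contain a cut. In ours, each such path contains all but one edge of $k$ odd cuts, and the $k$ missing edges form a cut themselves.

There is another substitute for tree packing: every locally finite $4$-edge-connected graph has two edge-disjoint \emph{topological} spanning trees (see \cite{Diestel,Lehner}). Lehner~\cite{Lehner} observed that the finite proof cannot be run with these. In Section~\ref{sec:concluding} we show that the corresponding statement is in fact false, already for graphs with one end.

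\begin{thm}\label{thm:line}
There is a one-ended locally finite simple graph with two edge-disjoint topological spanning trees whose line graph has no Hamilton circle.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

From now on, all graphs and digraphs are locally finite. They may have parallel edges but no loops. Paths and cycles are finite, and `connected' has its usual graph-theoretic meaning. We write $[n]=\{1,\dots,n\}$. Topological notions are needed only in Section~\ref{sec:concluding}, where we follow \cite{Diestel}.

\begin{dfn}
Let $G$ be a graph and $X\subseteq V(G)$.
\begin{itemize}
\item The set $\partial_G X$ of edges with exactly one end vertex in $X$ is a \emph{cut} of $G$.
\item A cut is \emph{odd} if it is finite and has odd size.
\end{itemize}
\end{dfn}

For a subgraph $H$ of $G$ we have $E(H)\cap\partial_G X=\partial_H(X\cap V(H))$. Hence an Eulerian subgraph meets every finite cut of $G$ evenly, and Corollary~\ref{cor:counter} follows from Theorem~\ref{thm:counter}.

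\begin{dfn}
Let $D$ be a digraph, $X\subseteq V(D)$ and $r\in V(D)$.
\begin{itemize}
\item An arc \emph{leaves} $X$ if its tail lies in $X$ and its head does not. The number of such arcs is $d^+_D(X)$.
\item An \emph{in-tree with root $r$} is a tree containing $r$ whose arcs are all directed towards $r$.
\item $D$ is \emph{$k$-arc-connected} if there are $k$ arc-disjoint directed paths from any vertex to any other.
\end{itemize}
\end{dfn}

Checking the contribution of each arc gives the usual submodular inequality.

\begin{fact}\label{fact:submodular}
For finite $X,Y\subseteq V(D)$ we have
\[d^+_D(X\cap Y)+d^+_D(X\cup Y)\le d^+_D(X)+d^+_D(Y).\]
\end{fact}

We use compactness in the following standard form.

\begin{fact}\label{fact:compact}
Consider variables with finite ranges, and constraints each of which involves only finitely many variables. If every finite set of the constraints can be satisfied, then all of them can be satisfied simultaneously.
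\end{fact}

The proofs rely on two results from the literature, due to Edmonds~\cite{Edmonds} and to Assem, Mahmoud and Miraftab~\cite[Theorem~1]{AMM}. The second confirms a conjecture of Nash-Williams; Thomassen~\cite{Thomassen} had proved it with $8k$ in place of $2k$.

\begin{thm}[Edmonds]\label{thm:edmonds}
Let $r$ be a vertex of a finite digraph $D$. If $d^+_D(X)\ge m$ for every non-empty $X\subseteq V(D)\setminus\{r\}$, then $D$ has $m$ arc-disjoint spanning in-trees with root $r$.
\end{thm}

\begin{thm}[Assem, Mahmoud and Miraftab]\label{thm:orientation}
Every $2k$-edge-connected graph, finite or infinite, has a $k$-arc-connected orientation.
\end{thm}

\section{A reduction to digraphs}\label{sec:reduction}

Theorem~\ref{thm:edmonds} fails for infinite digraphs~\cite{AT}. One spanning in-tree can nevertheless be removed at the expected cost, provided that we measure this cost on finite vertex sets only.

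\begin{thm}\label{thm:directed}
Let $D$ be an infinite $k$-arc-connected digraph, where $k\ge1$. Then $D$ has a spanning in-tree $F$ such that
\begin{equation}\label{eq:feasible}
d^+_{D-E(F)}(X)\ge k-1\quad\text{for every finite non-empty }X\subseteq V(D).
\end{equation}
\end{thm}

This is proved in Section~\ref{sec:directed}. In the present section we deduce our two positive results from it.

\begin{proof}[Proof of Theorem~\ref{thm:forests} given Theorem~\ref{thm:directed}]
By Theorem~\ref{thm:orientation}, the given graph has a $k$-arc-connected orientation $D$. Let $F$ be as in Theorem~\ref{thm:directed}, and put $D'=D-E(F)$. For every vertex $v$ and every $i\in[k-1]$ we wish to choose an arc $f_i(v)$ of $D'$ with tail $v$, such that
\begin{enumerate}
\item[(a)] for every $v$, the arcs $f_1(v),\dots,f_{k-1}(v)$ are distinct, and
\item[(b)] for every $i$, the set $F_i=\{f_i(v)\colon v\in V(D)\}$ contains no directed cycle.
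\end{enumerate}
Each $f_i(v)$ has finitely many possible values. We regard (a) as one constraint for each vertex, and (b) as one constraint for each $i$ and each directed cycle of $D'$.

Any finitely many of these constraints concern only the vertices of some finite set $U$. Keep the arcs of $D'$ with tail in $U$, and identify all vertices outside $U$ to a single root. By \eqref{eq:feasible} and Theorem~\ref{thm:edmonds}, the resulting finite digraph has $k-1$ arc-disjoint spanning in-trees with this root. Taking $f_i(v)$, for $v\in U$, to be the arc of the $i$-th tree with tail $v$ satisfies the constraints in question. So by Fact~\ref{fact:compact} we can achieve (a) and (b).

Every vertex has out-degree $1$ in $F_i$. Hence any cycle in the underlying graph of $F_i$ would be directed, and so $F_i$ is a spanning forest by (b). Following its arcs from any vertex produces a ray, so it has no finite component. Thus $F,F_1,\dots,F_{k-1}$ are as required.
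\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even} given Theorem~\ref{thm:forests}]
By Theorem~\ref{thm:jaeger} we may assume that the given graph $G$ is infinite. Let $p\colon V(G)\to\{0,1\}$ be the prescribed parities. Theorem~\ref{thm:forests} with $k=2$ provides a spanning tree $T$ and an edge-disjoint spanning forest $F$ without finite components. It suffices to find $J\subseteq E(F)$ with
\begin{equation}\label{eq:parity}
d_J(v)\equiv d_T(v)+p(v)\pmod 2
\end{equation}
for every vertex $v$, since then $T+J$ is the desired subgraph.

Let $U$ be a finite set of vertices. For each $u\in U$ with $d_T(u)+p(u)$ odd, choose a path in $F$ from $u$ to a vertex outside $U$; it exists because the component of $u$ is infinite. The symmetric difference of the edge sets of these paths satisfies \eqref{eq:parity} for all $v\in U$. As each instance of \eqref{eq:parity} involves only finitely many edges, Fact~\ref{fact:compact} completes the proof.
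\end{proof}

\section{Proving the directed case}\label{sec:directed}

We follow Lov\'asz~\cite{Lovasz} and extend an in-tree by an arc inside a minimal tight set. Since \eqref{eq:feasible} concerns only finite sets, minimal tight sets exist, and the condition survives limits.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Fix a vertex $r$. Call an in-tree $F\subseteq D$ with root $r$ \emph{feasible} if it satisfies \eqref{eq:feasible}. As $D$ is infinite and $k$-arc-connected,
\begin{equation}\label{eq:start}
d^+_D(X)\ge k\quad\text{for every finite non-empty }X\subseteq V(D).
\end{equation}
In particular, the in-tree consisting of $r$ alone is feasible. The union of a non-empty chain of feasible in-trees is an in-tree. It is feasible, because only finitely many of its arcs leave a given finite set, and these all lie in one member of the chain. By Zorn's lemma there is a maximal feasible in-tree $F$. Put $S=V(F)$ and $d=d^+_{D-E(F)}$, and suppose that $S\ne V(D)$.

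Call a finite non-empty set $X$ \emph{tight} if $d(X)=k-1$. Adding an arc from $V(D)\setminus S$ to $S$ turns $F$ into a larger in-tree, which cannot be feasible. Hence
\begin{equation}\label{eq:blocked}
\text{every arc from $V(D)\setminus S$ to $S$ leaves a tight set.}
\end{equation}
Such an arc exists, since every vertex sends a directed path to $r$. So there is a tight set not contained in $S$. Let $X$ be an inclusion-minimal one.

No arc of $F$ has its tail in $X\setminus S$. Thus $d(X\setminus S)\ge k>d(X)$ by \eqref{eq:start}, and there is an arc $uv$ with $u\in X\setminus S$ and $v\in X\cap S$. By \eqref{eq:blocked} it leaves a tight set $Y$. The sets $X\cap Y$ and $X\cup Y$ are finite and contain $u$, so \eqref{eq:feasible} and Fact~\ref{fact:submodular} give
\[2(k-1)\le d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)=2(k-1).\]
Therefore $X\cap Y$ is tight. It contains $u\notin S$ but misses $v\in X$, contrary to the choice of $X$. Hence $F$ is spanning.
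\end{proof}

\section{Constructing the counterexample}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. Fix $k\ge2$.

\begin{dfn}\label{dfn:block}
A \emph{block} is a copy of the graph on $\{0,1,\dots,k^3\}$ in which two distinct vertices are adjacent if they differ by at most $k$. For $h=0,1,\dots,k$, its vertex $hk^2$ is called \emph{portal $h$}.
\end{dfn}

A block is the $k$-th power of a path. It is $k$-connected, its degrees are at most $2k$, and any two of its portals have distance at least $k$.

\begin{dfn}\label{dfn:G}
We define finite graphs $G_0,G_1,\dots$ recursively. Let $G_0$ be a single block, of \emph{generation} $0$. To obtain $G_{n+1}$ from $G_n$, do the following for every block $B$ of generation $n$ and every path $P=x_0x_1\dots x_k$ of length $k$ in $B$.
\begin{enumerate}
\item Add $k$ new blocks $B(P,1),\dots,B(P,k)$ of generation $n+1$, and a new complete graph $K(P)$ with vertices $u_1,\dots,u_k$. We call $K(P)$ a \emph{trap}. The new blocks and the trap are \emph{children} of $B$.
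\item For all $i,h\in[k]$, subdivide the edge $x_{h-1}x_h$ by a new vertex, and identify this vertex with portal $h$ of $B(P,i)$.
\item For every $i\in[k]$, join $u_i$ to portal $0$ of $B(P,i)$ by an edge $e(P,i)$.
\end{enumerate}
All these operations are performed simultaneously. Each edge of $B$ thus receives finitely many distinct subdividing vertices, placed in an arbitrary order, and $B$ becomes a subdivision $B^*$.

The edges of $B^*$, the edges of the traps and the edges $e(P,i)$ are never changed again. Let $G$ be the graph formed by all these edges, over all generations.
\end{dfn}

The graph $G$ is simple. A vertex of a trap has degree $k$. Every other vertex belongs to a block, and has at most two edges in addition to those that come from this block. So $G$ has maximum degree at most $2k+2$.

\begin{lemma}\label{lem:connected}
The graph $G$ is $k$-connected.
\end{lemma}

\begin{proof}
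Any two vertices of $G$ lie in some $G_n$, and $G$ contains a subdivision of $G_n$. By Menger's theorem it therefore suffices to show that every $G_n$ is $k$-connected. This holds for $n=0$. Assume it for $n$, and let $Z$ be a set of fewer than $k$ vertices of $G_{n+1}$.

Any two vertices of $V(G_n)\setminus Z$ are joined by $k$ internally disjoint paths in $G_n$, and hence in $G_{n+1}$. So $V(G_n)\setminus Z$ lies in a single component $C$ of $G_{n+1}-Z$.

Consider a new block $B(P,i)$, where $P=x_0\dots x_k$. For $h\in[k]$, follow the subdivided edge $x_{h-1}x_h$ from portal $h$ of $B(P,i)$ to $x_h$. These $k$ paths are disjoint, so one of them avoids $Z$. As $B(P,i)-Z$ is connected, it lies in $C$. Likewise, one of the $k$ disjoint edges $e(P,i)$ avoids $Z$, and so the complete graph $K(P)-Z$ lies in $C$. This accounts for all vertices of $G_{n+1}-Z$.
\end{proof}

For a path $P$ in a block $B$, let $P^*$ denote its subdivision in $B^*$. The next lemma is the purpose of the traps.

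\begin{lemma}\label{lem:trap}
Let $P$ be a path of length $k$ in a block $B$, and let $H\subseteq G$ meet every finite cut of $G$ in an even number of edges. If $P^*\subseteq H$, then no edge of $H$ joins $K(P)$ to the rest of $G$.
\end{lemma}

\begin{proof}
For $i\in[k]$, let $X_i$ be the set of all vertices of $B(P,i)$ and of its descendants, that is, its children, their children, and so on. The descendants are attached only to each other and to the subdivided edges of $B(P,i)$. Hence $\partial_G X_i$ consists of $e(P,i)$ and the edges of $B^*$ at portals $1,\dots,k$ of $B(P,i)$.

These portals subdivide $k$ distinct edges of $P$. So they are incident with exactly $2k$ edges of $B^*$, all of which lie on $P^*$ and thus in $H$. Since $H$ meets $\partial_G X_i$ evenly, it does not contain $e(P,i)$. This holds for every $i\in[k]$, and no other edges join $K(P)$ to the rest of $G$.
\end{proof}

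It remains to see that the paths $P^*$ cannot be avoided. As in \cite{AT}, we look at the last generation that a finite path visits.

\begin{lemma}\label{lem:unavoidable}
Every path $Q$ in $G$ whose end vertices lie in two distinct traps contains $P^*$ for some path $P$ of length $k$ in some block.
\end{lemma}

\begin{proof}
The path $Q$ leaves its first trap along an edge $e(P',i)$, and its next edge lies in $B(P',i)^*$. So we may choose a block $B$ of largest generation such that $Q$ has an edge in $B^*$. Let $Q'$ be a maximal subpath of $Q$ that has at least one edge and is contained in $B^*$.

Let $y$ be an end vertex of $Q'$. Since traps are disjoint from $B^*$, the vertex $y$ is an inner vertex of $Q$, and so it is incident with an edge of $Q$ outside $B^*$. If $y$ were a subdividing vertex of $B^*$, this edge would lie in the subdivision of a child of $B$, contrary to the choice of $B$. The only other vertices of $B^*$ that can have edges outside $B^*$ are the portals of $B$.

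Thus $Q'$ joins two distinct portals of $B$. It is therefore the subdivision of a path in $B$ of length at least $k$, and we let $P$ consist of the first $k$ edges of this path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We have seen that $G$ is simple, $k$-connected and of maximum degree at most $2k+2$. Suppose that a connected dominating subgraph $H$ meets every finite cut of $G$ evenly. Since $k\ge2$, every trap has an edge, so $H$ meets every trap. In particular, $H$ contains a path between two distinct traps. By Lemma~\ref{lem:unavoidable} it contains some $P^*$, and by Lemma~\ref{lem:trap} no edge of $H$ joins $K(P)$ to the rest of $G$. But $H$ is connected and has vertices both inside and outside $K(P)$, a contradiction.
\end{proof}

\section{Concluding remarks and an open question}\label{sec:concluding}

Theorem~\ref{thm:counter} shows that a proof of Conjecture~\ref{conj:geo} has to work with subgraphs that are connected only through ends. The obvious source of such subgraphs is a pair of edge-disjoint topological spanning trees. We now show that such a pair is not enough.

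For a one-ended graph the topological notions are easy to describe. A circle is either a cycle or a double ray together with the end. So a Hamilton circle is given by a spanning double ray. Moreover, the closure of a spanning forest with no finite component and no double ray is a topological spanning tree.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $V_0$ be a set of four vertices. Given the finite set $V_n$, order it linearly and proceed as follows.
\begin{enumerate}
\item Join every $v\in V_n$ to two new vertices, its \emph{successors}.
\item For every two consecutive $v,v'\in V_n$, add two new vertices $r,w$ and a new copy $Q$ of $K_4$. Add the edges $rv$ and $rv'$, one edge from $r$ to $Q$, and one edge from $Q$ to $w$.
\end{enumerate}
Let $V_{n+1}$ consist of the successors and the vertices $w$ added in this step. Let $R_n$ and $\mathcal Q_n$ be the sets of the vertices $r$ and of the copies $Q$ added in this step. The resulting graph $G$ is simple, connected and locally finite. The layers formed by $V_n$, $R_n$ and $\mathcal Q_n$ are finite and connected, and consecutive layers are adjacent. Hence $G$ has one end, and so does its line graph $L(G)$. Let $G'$ arise from $G$ by contracting each $Q$ to a vertex.

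\emph{The two trees.} Direct the edges of $G'$ from each $v\in V_n$ to its successors, from each $r$ to its $v$ and $v'$, and from each $Q$ to its $r$ and $w$. Every vertex has exactly two outgoing arcs; colour one red and the other blue. All arcs point forwards in the sequence of finite sets
\[\mathcal Q_0,\ R_0,\ V_0,\ \mathcal Q_1,\ R_1,\ V_1,\ \dots.\]
So there is no directed cycle, and no ray is directed towards its first vertex. As all out-degrees in a colour class equal $1$, each colour class is a spanning forest of $G'$ with no finite component and no double ray. Splitting each $Q$ into a red and a blue spanning path gives two edge-disjoint forests of the same kind in $G$. Their closures are topological spanning trees.

\emph{No Hamilton circle.} Suppose that $(e_i)_{i\in\mathbb Z}$ is a spanning double ray of $L(G)$, and let $x_i$ be the common vertex of $e_i$ and $e_{i+1}$. If $x_{i-1}\ne x_i$, then $e_i=x_{i-1}x_i$. As $G$ is locally finite, deleting consecutive repetitions from $(x_i)_{i\in\mathbb Z}$ leaves a two-way infinite trail which contains an end vertex of every edge of $G$. This trail visits every $Q$, and so it uses both edges that join $Q$ to the rest of $G$. It uses an even number of the three edges at each $r$, and hence exactly one of $rv$ and $rv'$.

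Let $W$ be the corresponding two-way infinite trail in $G'$, and consider the sequence
\[V_0,\ R_0,\ \mathcal Q_0,\ V_1,\ R_1,\ \mathcal Q_1,\ \dots.\]
Each of these sets is independent in $G'$. By the previous paragraph, every vertex sends at most one edge of $W$ to an earlier set. Start at a vertex of $W$ in the earliest set that $W$ meets, and follow $W$ in either direction. The first step leads to a later set. So does every further step, since the only edge of $W$ leading back has just been used. Thus $W$ contains at most two vertices of $V_1$. But it contains the three vertices $w\in V_1$ adjacent to the three members of $\mathcal Q_0$, a contradiction.
\end{proof}

This graph has cuts of size $2$, so it is no counterexample to Conjecture~\ref{conj:geo}.

A finite connected even graph has no bridge. The subgraph in Theorem~\ref{thm:even} may have bridges, and by Theorem~\ref{thm:counter} it cannot always avoid odd cuts. It might still be possible to avoid all small cuts.

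\begin{quest}
Is there a function $f$ such that every locally finite $f(\ell)$-edge-connected graph has an $\ell$-edge-connected even spanning subgraph?
\end{quest}

Theorem~\ref{thm:even} and the example in the introduction show that the best value of $f(1)$ is $4$.

\end{document}
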